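\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ab}{\av\bv}
\newcommand{\zab}{{\mathbb Z}\langle\av,\bv\rangle}
\newcommand{\Gaussian}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\Bipyr}{Bipyr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The Major Index of a Simplicial Poset\\ via the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ehrenborg and Readdy that the
Major MacMahon map sends the $\ab$-index of a simplicial poset of rank
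$n+1$ to $[n]!$ times its $h$-polynomial. We sort the chains by their
largest element and use induction. The induction closes because, by the
binomial theorem, the Boolean algebra of rank $k$ has $h$-polynomial $[k]$.
The same recursion yields the formulas for the Cartesian and dual diamond
products without quasi-symmetric functions.
\end{abstract}

\section{Introduction}

In 1913 MacMahon~\cite{MacMahon} counted the permutations of $n$ letters
according to their major index, the sum of the positions of their descents.
The answer is $[n]! = [1] \cdot [2] \cdots [n]$, where $[i] = (1-q^{i})/(1-q)$
and $[0]! = 1$. A century later Ehrenborg and Readdy~\cite{ER_major} carried
this statistic over to graded posets. Their {\em Major MacMahon map} is the
linear map $\Theta : \zab \longrightarrow {\mathbb Z}[q]$ whose value on a
word in the non-commuting letters $\av$ and $\bv$ is
$$ \Theta(u_{1} u_{2} \cdots u_{n}) = \prod_{i \: : \: u_{i} = \bv} q^{i} . $$
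For instance, $\Theta(\bv\av\bv\av) = q^{4}$.
Their main result~\cite[Theorem~4.1]{ER_major} is that the $\ab$-index
$\Psi(P)$ and the $h$-polynomial $h(P)$ of a simplicial poset $P$ of rank
$n+1$ are related by
\begin{equation}
\Theta(\Psi(P)) = [n]! \cdot h(P) .
\label{equation_main}
\end{equation}

Their proof first determines the effect of the pyramid and bipyramid
operators on $\Theta$, by a case analysis with two labelings of the letters
of a word. Results from~\cite{ER_coproducts} transfer this information to
posets. Then~\eqref{equation_main} is verified for a family of iterated
bipyramids, whose flag vectors are shown to span those of all simplicial
posets.

A second proof is implicit in the theory of face rings. Form the power series
that counts the multichains in $P - \{\hz,\ho\}$ by the sum of their ranks.
Summing a geometric series for each element of the underlying chain gives
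$\Theta(\Psi(P))/\prod_{i=1}^{n} (1-q^{i})$;
see~\cite[Section~2.4]{Adams_Reiner} and compare~\cite[Theorem~A.2]{Chapoton}.
The bijection between multichains of non-empty sets and monomials shows that
the same series is $h(P)/(1-q)^{n}$, the Hilbert series of the face ring;
see~\cite{Garsia_Stanton,Stanley_simplicial}
and~\cite[Section~4.2]{Adams_Reiner}.

The proof below consists of Lemma~\ref{lemma_recursion} and the paragraph
following Theorem~\ref{theorem_simplicial}. It regroups the finite sum
defining $\Theta(\Psi(P))$ once and applies the binomial theorem. It needs
neither the operators and the spanning argument of the first proof, nor the
power series and the bijection of the second.
Sections~\ref{section_products} and~\ref{section_pyramids} are not part of
this proof. They show that the product and operator formulas
of~\cite{ER_major} also have short inductive proofs.

\section{Chain enumeration}

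All posets are finite and graded, with least element $\hz$, greatest element
$\ho$ and rank function~$\rho$. Suppose $P$ has rank $n+1$, where $n \geq 0$.
Give a chain $c$ in $P - \{\hz,\ho\}$ the weight
$\wt(c) = v_{1} v_{2} \cdots v_{n}$, where $v_{i} = \bv$ if $c$ has an element
of rank $i$, and $v_{i} = \av - \bv$ if it does not. The {\em $\ab$-index} is
$$ \Psi(P) = \sum_{c} \wt(c) , $$
where the empty chain is included in the sum. By linearity, $\Theta(\wt(c))$
is a product with one factor for each rank $1 \leq i \leq n$. This factor is
$q^{i}$ if $c$ has an element of rank $i$, and $1-q^{i}$ if it does not.

For a poset $Q$ of rank $k \geq 1$ put
$$ N(Q) = \frac{\Theta(\Psi(Q))}{[k]!} \in {\mathbb Q}(q) , $$
and put $N(Q) = 1$ for the one-element poset.

\begin{lemma}
Every graded poset $P$ of rank $n+1$ satisfies
\begin{equation}
\Theta(\Psi(P))
= [n]! \cdot \sum_{x < \ho}
  N([\hz,x]) \cdot q^{\rho(x)} \cdot (1-q)^{n-\rho(x)} .
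\label{equation_recursion}
\end{equation}
\label{lemma_recursion}
\end{lemma}
\begin{proof}
Fix $x < \ho$ of rank $k$, and sum $\Theta(\wt(c))$ over the chains $c$ such
that $x$ is the largest element of $c \cup \{\hz\}$. The ranks above $k$ are
unoccupied and give the common factor
$$ (1-q^{k+1}) \cdots (1-q^{n}) = \frac{[n]!}{[k]!} \cdot (1-q)^{n-k} . $$
If $k=0$ then $c$ is empty and this is the whole sum. If $k \geq 1$ then rank
$k$ gives the factor~$q^{k}$. Moreover, $c - \{x\}$ is an arbitrary chain
strictly between $\hz$ and $x$, so the ranks below $k$ give
$\Theta(\Psi([\hz,x]))$ in total. In both cases we obtain the term
of~\eqref{equation_recursion} indexed by $x$.
\end{proof}

Sorting chains by an extreme element is a standard idea; it underlies
Stanley's recursion for the $\ab$-index~\cite[Equation~(7)]{Stanley_flag}.
An identity equivalent to~\eqref{equation_recursion} occurs in the proof
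of~\cite[Theorem~6.1]{ER_major}. There it is obtained from principal
specializations of quasi-symmetric functions and is applied to the dual
diamond product. For the corresponding specialization of non-commutative
symmetric functions, see~\cite{GKLLRT}. Our point is that the identity can be
read off from the definition, and that it alone settles the simplicial case.

\section{Simplicial posets}

Write $B_{k}$ for the Boolean algebra of rank $k$. A poset $P$ of rank $n+1$
is {\em simplicial} when $[\hz,x] \cong B_{\rho(x)}$ for every $x < \ho$.
If $f_{i}$ denotes the number of elements of rank $i$, then the
{\em $h$-polynomial} of $P$ is
\begin{equation}
h(P) = \sum_{i=0}^{n} f_{i} \cdot q^{i} \cdot (1-q)^{n-i}
     = \sum_{x < \ho} q^{\rho(x)} \cdot (1-q)^{n-\rho(x)} .
\label{equation_h}
\end{equation}

\begin{theorem}[Ehrenborg--Readdy]
Every simplicial poset $P$ of rank $n+1$ satisfies
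$$ \Theta(\Psi(P)) = [n]! \cdot h(P) . $$
\label{theorem_simplicial}
\end{theorem}
\begin{proof}
We use strong induction on $n$. Comparing~\eqref{equation_recursion}
with~\eqref{equation_h}, it suffices to show that $N(B_{k}) = 1$ for
$0 \leq k \leq n$. For $k=0$ this is the definition, which settles the case
$n=0$. For $1 \leq k \leq n$ the poset $B_{k}$ is simplicial of smaller rank
than $P$, and the binomial theorem gives
$$ h(B_{k})
 = \sum_{i=0}^{k-1} \binom{k}{i} \cdot q^{i} \cdot (1-q)^{k-1-i}
 = \frac{(q + (1-q))^{k} - q^{k}}{1-q}
 = [k] . $$
By the induction hypothesis $\Theta(\Psi(B_{k})) = [k-1]! \cdot [k] = [k]!$,
that is, $N(B_{k}) = 1$.
\end{proof}

As an example, take the face lattice of an $m$-gon. The empty face, the
vertices and the edges contribute the three terms of
$$ (1-q) \cdot (1-q^{2}) + m \cdot q \cdot (1-q^{2}) + m \cdot (1+q) \cdot q^{2}
 = [2]! \cdot \left(1 + (m-2) \cdot q + q^{2}\right) . $$

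We also recover~\cite[Corollary~3.2]{ER_major}.

\begin{corollary}
The face lattice $B_{n+1}$ of the $n$-dimensional simplex and the face lattice
$C_{n}^{*}$ of the $n$-dimensional cross-polytope have
$$ \Theta(\Psi(B_{n+1})) = [n+1]!
\:\:\:\: \text{ and } \:\:\:\:
   \Theta(\Psi(C_{n}^{*})) = [2]^{n} \cdot [n]! . $$
\end{corollary}
\begin{proof}
We have seen that $h(B_{n+1}) = [n+1]$. The cross-polytope has
$f_{i} = 2^{i} \cdot \binom{n}{i}$, and so its $h$-polynomial is
$(2q + (1-q))^{n} = [2]^{n}$.
\end{proof}

The coefficient of a word in $\Psi(B_{n+1})$ counts the permutations of $n+1$
letters whose descents are exactly at the positions of the $\bv$'s;
see~\cite[Section~3.13]{EC1}. Hence the first identity is MacMahon's theorem
for the symmetric group, which the induction proves along the way.

\section{Products of posets}
\label{section_products}

The {\em Cartesian product} $P \times Q$ is ordered componentwise. The
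{\em dual diamond product} $P \diamond^{*} Q$ is obtained by adjoining a
greatest element to $(P - \{\ho\}) \times (Q - \{\ho\})$. Write
$\Gaussian{m+n}{n} = [m+n]!/([m]! \cdot [n]!)$. The next two results are
Theorems~5.2 and~6.2 of~\cite{ER_major}, where they are proved using
quasi-symmetric functions and their type $B^{*}$ analogues.

\begin{theorem}[Ehrenborg--Readdy]
If $P$ has rank $m \geq 1$ and $Q$ has rank $n \geq 1$, then
$$ \Theta(\Psi(P \times Q))
 = \Gaussian{m+n}{n} \cdot \Theta(\Psi(P)) \cdot \Theta(\Psi(Q)) . $$
\end{theorem}
\begin{proof}
Let $R$ be a poset of rank $r \geq 1$. Multiply~\eqref{equation_recursion}
for $R$ by $(1-q)/[r-1]!$. The left-hand side becomes $(1-q^{r}) \cdot N(R)$,
and adding $q^{r} \cdot N(R)$ to both sides gives
\begin{equation}
N(R) = \sum_{z \in R} N([\hz,z]) \cdot q^{\rho(z)} \cdot (1-q)^{r-\rho(z)} .
\label{equation_fixed}
\end{equation}
This also holds when $r=0$.

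We prove that $\delta = N(P \times Q) - N(P) \cdot N(Q)$ vanishes for all
$m,n \geq 0$, by induction on $m+n$. The case $m+n=0$ is clear. Otherwise,
take~\eqref{equation_fixed} for $P \times Q$ and subtract the product of the
equations~\eqref{equation_fixed} for $P$ and for $Q$. Since
$[\hz,(x,y)] = [\hz,x] \times [\hz,y]$, the terms indexed by
$(x,y) \neq (\ho,\ho)$ cancel by induction. What remains is
$\delta = q^{m+n} \cdot \delta$, so $\delta = 0$.
\end{proof}

\begin{theorem}[Ehrenborg--Readdy]
If $P$ has rank $m+1$ and $Q$ has rank $n+1$, then
$$ \Theta(\Psi(P \diamond^{*} Q))
 = \Gaussian{m+n}{n} \cdot \Theta(\Psi(P)) \cdot \Theta(\Psi(Q)) . $$
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma_recursion} to $P \diamond^{*} Q$, which has rank
$m+n+1$. The sum runs over the pairs $(x,y)$ with $x < \ho$ and $y < \ho$.
We have just shown that $N([\hz,(x,y)]) = N([\hz,x]) \cdot N([\hz,y])$.
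Hence this sum is the product of the sums for $P$ and for $Q$, which are
$\Theta(\Psi(P))/[m]!$ and $\Theta(\Psi(Q))/[n]!$.
\end{proof}

\section{Pyramids and bipyramids}
\label{section_pyramids}

Set $\cv = \av + \bv$ and $\dv = \av\bv + \bv\av$. Let $G$ and $D$ be the
derivations of $\zab$ determined by $G(\av) = \bv\av$, $G(\bv) = \av\bv$ and
$D(\av) = D(\bv) = \dv$. The operators of~\cite{ER_coproducts} are
$\Pyr(w) = G(w) + w \cdot \cv$ and $\Bipyr(w) = D(w) + \cv \cdot w$.
For~\cite[Theorem~3.1]{ER_major}, removing the last letter of a word takes the
place of removing the largest element of a chain.

\begin{theorem}[Ehrenborg--Readdy]
If $w \in \zab$ is homogeneous of degree $n$, then
\begin{align*}
\Theta(w \cdot \cv) & = (1+q^{n+1}) \cdot \Theta(w) , &
\Theta(G(w)) & = q \cdot [n] \cdot \Theta(w) , \\
\Theta(\Pyr(w)) & = [n+2] \cdot \Theta(w) , &
\Theta(\Bipyr(w)) & = [2] \cdot [n+1] \cdot \Theta(w) .
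\end{align*}
\end{theorem}
\begin{proof}
Appending $\av$ to $w$ leaves $\Theta$ unchanged, while appending $\bv$
multiplies it by $q^{n+1}$. This gives the identity for $w \cdot \cv$, and
reduces the identity for $\Pyr$ to that for $G$. The identities for $G$ and
$\Bipyr$ hold for the empty word. Assume them for a word $w$ of length $n$.
For a letter $u$ we have $G(wu) = G(w) \cdot u + w \cdot G(u)$ and
$\Bipyr(wu) = \Bipyr(w) \cdot u + w \cdot \dv$. Therefore
\begin{align*}
\Theta(G(w\av))
& = (q \cdot [n] + q^{n+1}) \cdot \Theta(w)
  = q \cdot [n+1] \cdot \Theta(w\av) , \\
\Theta(G(w\bv))
& = (q^{n+3} \cdot [n] + q^{n+2}) \cdot \Theta(w)
  = q \cdot [n+1] \cdot \Theta(w\bv) , \\
\Theta(\Bipyr(w\av))
& = [2] \cdot ([n+1] + q^{n+1}) \cdot \Theta(w)
  = [2] \cdot [n+2] \cdot \Theta(w\av) , \\
\Theta(\Bipyr(w\bv))
& = [2] \cdot (q^{n+2} \cdot [n+1] + q^{n+1}) \cdot \Theta(w)
  = [2] \cdot [n+2] \cdot \Theta(w\bv) .
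\end{align*}
Induction and linearity complete the proof.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{theorem_simplicial} uses only the rank sizes of the
lower intervals. Define $h(P)$ by~\eqref{equation_h} for any graded poset, and
suppose that each interval $[\hz,x]$ with $x < \ho$ has $\binom{\rho(x)}{i}$
elements of rank $i$ for all $i$. This condition passes to lower intervals, so
the same induction, with $[\hz,x]$ in place of $B_{k}$,
proves~\eqref{equation_main}. Such intervals need not be Boolean. For an
example of rank $3$, take the face poset of a path with two edges, double one
of the edges, and adjoin a greatest element.

For an arbitrary graded poset, Lemma~\ref{lemma_recursion} measures the
failure of~\eqref{equation_main}:
$$ \Theta(\Psi(P)) - [n]! \cdot h(P)
 = [n]! \cdot \sum_{x < \ho}
   \left(N([\hz,x]) - 1\right) \cdot q^{\rho(x)} \cdot (1-q)^{n-\rho(x)} . $$
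In particular, for a polytope only the proper faces that are not simplices
contribute to the right-hand side.

\end{document}
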